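\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scaling limits in the almost-circular regime]{A short proof of the scaling limits of the almost-circular symplectic induced Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

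\begin{abstract}
Byun and Charlier determined the local scaling limits of the symplectic induced Ginibre ensemble when its $N$ points concentrate on an annulus of width of order $1/N$. The limit is Pfaffian near the real axis and determinantal away from it, and the first limit degenerates to the second. We give a short elementary proof of all three statements. The pre-kernel is a bilinear form whose matrix is the inverse of the central difference operator. Near the axis, this form is a Riemann sum. Away from the axis, it is evaluated on approximate eigenvectors, and summation by parts reduces it to a scalar product. The resulting estimate is uniform in the base point. It therefore yields the transition with no further computation, and it shows that the determinantal limit holds at every distance $\gg 1/N$ from the axis. No differential equation or incomplete gamma function is used.
\end{abstract}

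\maketitle

\section{Introduction and main results}

Let $\boldsymbol{\zeta}=(\zeta_1,\dots,\zeta_N)$ be a random point of $\C^N$ whose density with respect to $\prod_j dA(\zeta_j)$, where $dA(\zeta)=d^2\zeta/\pi$, is
\begin{equation}\label{Gibbs}
\mathbf{P}_N(\boldsymbol{\zeta})=\frac{1}{N!\,Z_N}\prod_{1\le j<l\le N}|\zeta_j-\zeta_l|^2|\zeta_j-\bar\zeta_l|^2\prod_{j=1}^N|\zeta_j-\bar\zeta_j|^2e^{-NQ_N(\zeta_j)} .
\end{equation}
Here $Z_N$ makes the total mass one and, for a fixed $\rho>0$,
\begin{equation}\label{potential}
Q_N(\zeta)=a_N|\zeta|^2-2b_N\log|\zeta|,\qquad a_N=\frac{N}{\rho^2},\qquad b_N=\frac{N}{\rho^2}-1 .
\end{equation}
This is the symplectic induced Ginibre ensemble, a deformation of the eigenvalue law of Ginibre's quaternion matrices \cite{Gi65}. With the parameters \eqref{potential}, the points gather on an annulus around the unit circle whose width is about $\rho^2/N$. This is known as the \emph{almost-circular regime}.

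Byun and Charlier \cite[Theorem 1.1]{BC23} computed the scaling limits of all correlation functions in this regime. Their theorem has three parts, and they prove each part by a separate analysis. The purpose of this paper is to prove the whole theorem more simply. Two elementary observations suffice.
\begin{enumerate}[label=(\roman*)]
\item \textbf{(Gaussian profile)} By Stirling's formula, the suitably normalised weighted monomials at a point near the unit circle form a Gaussian function of the degree, up to a phase. Near the real axis, this makes the pre-kernel a Riemann sum.
\item \textbf{(Summation by parts)} The matrix of the pre-kernel in this basis inverts the central difference operator. Near $e^{i\theta}$, the vector of weighted monomials is an approximate eigenvector of that operator, with eigenvalue $2i\sin\theta$. This gives the determinantal limit, uniformly in $\theta$.
\end{enumerate}
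The other results of \cite{BC23}, on gap probabilities and on the limit $\rho\to0$, are not considered here.

\subsection{Scaling limits}

The correlation functions of \eqref{Gibbs} are
\[
\bfR_{N,k}(\zeta_1,\dots,\zeta_k):=\frac{N!}{(N-k)!}\int_{\C^{N-k}}\mathbf{P}_N(\boldsymbol{\zeta})\prod_{j=k+1}^N dA(\zeta_j).
\]
Given a point $p$ of the unit circle and $\bz=(z_1,\dots,z_k)\in\C^k$, we rescale them by
\begin{equation}\label{rescale}
R^{(p)}_{N,k}(\bz):=\gamma_N^{2k}\,\bfR_{N,k}\big(p(1+\gamma_Nz_1),\dots,p(1+\gamma_Nz_k)\big),\qquad \gamma_N:=\frac{\sqrt2\,\rho}{N}.
\end{equation}
Kanzieper \cite{Ka02} expressed $\bfR_{N,k}$ as a Pfaffian built from a single function of two variables, the pre-kernel. For radial weights the pre-kernel is an explicit double sum \cite{Ip13,AEP22}, and the difficulty lies in the asymptotics of that sum.

The usual method is to derive a differential equation for the pre-kernel. It appears in \cite{Me91,Ka02} and was developed along the real axis in \cite{ABK22,BE23,BC23,BF23}. Recently Atacan, Ayg\"un and Lee \cite{AAL26} extended it to non-real points, for products of induced matrices whose induced parameters are $O(N)$. A second method treats the double sum directly, by Riemann sums or by Laplace's method. It was used at special real points in \cite{Ka02,AP14} and for ensembles with boundary confinement in \cite{BES23}. For truncated symplectic unitary matrices at weak non-unitarity, Khoruzhenko and Lysychkin \cite{KL21} obtained a determinantal limit off the real axis and a double integral for the density near it.

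To describe the limits, put $a:=\rho/(2\sqrt2)$, $f_z(u):=\frac12\erfc(\sqrt2(z-u))$ and $W(f,g):=fg'-gf'$. Define
\begin{align}
K^{\C}(z,w)&:=\frac{e^{2z\bar w}}{2}\Big(\erfc(z+\bar w-2a)-\erfc(z+\bar w+2a)\Big),\label{KC}\\
\kappa^{\R}(z,w)&:=\sqrt\pi\,e^{z^2+w^2}\Big(\int_{-a}^aW(f_w,f_z)(u)\,du+f_w(a)f_z(-a)-f_z(a)f_w(-a)\Big),\label{kappaR}
\end{align}
and
\begin{align*}
R_k^{\C}(\bz)&:=\det\Big[e^{-|z_j|^2-|z_l|^2}K^{\C}(z_j,z_l)\Big]_{j,l=1}^k,\\
R_k^{\R}(\bz)&:=\Pf\bigg[e^{-|z_j|^2-|z_l|^2}\begin{pmatrix}\kappa^{\R}(z_j,z_l)&\kappa^{\R}(z_j,\bar z_l)\\ \kappa^{\R}(\bar z_j,z_l)&\kappa^{\R}(\bar z_j,\bar z_l)\end{pmatrix}\bigg]_{j,l=1}^k\prod_{j=1}^k(\bar z_j-z_j).
\end{align*}
The kernel $K^{\C}$ goes back to the study of almost-Hermitian matrices \cite{FKS97}, while $\kappa^{\R}$ was discovered in \cite{BC23}. We write $\bz+it$ for $(z_1+it,\dots,z_k+it)$.

\begin{thm}\label{thm:main}
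Fix $\rho>0$, an integer $k\ge1$ and a compact set $\cK\subset\C$. There are constants $C$ and $N_0$, depending only on $\rho$, $k$ and $\cK$, for which the following hold.
\begin{itemize}
\item[(a)] \textbf{\textup{Determinantal limit.}} If $N\ge N_0$ and $p=e^{i\theta}$ with $|\sin\theta|\ge\gamma_N$, then
\[
\big|R^{(p)}_{N,k}(\bz)-R^{\C}_k(\bz)\big|\le\frac{C\gamma_N}{|\sin\theta|},\qquad \bz\in\cK^k .
\]
In particular, the error is $O(N^{-1})$ for each fixed $\theta\notin\pi\mathbb{Z}$.
\smallskip
\item[(b)] \textbf{\textup{Pfaffian limit.}} If $t\in\R$ is fixed and $p=\pm e^{i\gamma_Nt}$, then, uniformly for $\bz\in\cK^k$,
\[
R^{(p)}_{N,k}(\bz)=R^{\R}_k(\bz+it)+O(N^{-1}),\qquad N\to\infty .
\]
\item[(c)] \textbf{\textup{Transition.}} For all real $t$ with $|t|\ge2$,
\[
\big|R^{\R}_k(\bz+it)-R^{\C}_k(\bz)\big|\le\frac{C}{|t|},\qquad \bz\in\cK^k .
\]
\end{itemize}
\end{thm}

\begin{remark}
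Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{BC23}, where the errors are stated as $o(1)$ and $\theta$ is fixed in (a). Here $\theta$ may depend on $N$, and the limit is $R_k^{\C}$ whenever $N|\sin\theta|\to\infty$.
\end{remark}

\begin{remark}
In \cite{BC23}, part (a) rests on an expansion of the incomplete gamma function outside the Szeg\H{o} curve, taken from \cite{Tr50,AC23}. For part (b), the authors derive a differential equation at finite $N$, find the asymptotics of its inhomogeneous terms, apply a convergence lemma from \cite{BE23}, and solve the limiting equation. Part (c) is a further computation with the asymptotics of $\erfc$. None of these steps occurs below. We quote only Kanzieper's Pfaffian formula, which is also the starting point of \cite{BC23}, together with the duplication formula and Stirling's formula for real arguments.
\end{remark}

\begin{remark}
Several of our ingredients are known. Lemma~\ref{lem:kernel} is a special case of the construction in \cite{Ip13,AEP22}, and is equivalent to the double sum in \cite{BC23}. Our proof of (b) belongs to the direct method recalled above. The idea of writing the Pfaffian and determinantal limit kernels in terms of the same function $f_z'$ comes from \cite{BES23}. For Hermitian ensembles, expressing a Pfaffian kernel through an inverse moment matrix, and comparing it with the determinantal kernel, goes back to Tracy and Widom \cite{TW98,Wi99}. What we have not found in earlier work is the use of Proposition~\ref{prop:parts} to prove (a), and the resulting deduction of (c) from (a) and (b).
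\end{remark}

\subsection{Outline}

Section~\ref{sec:algebra} is algebraic. It identifies the pre-kernel with the inverse of a difference operator and proves the summation by parts inequality. Section~\ref{sec:proof} opens with the Gaussian approximation, which is the only place where the gamma function is estimated. Subsections~\ref{sub:a}, \ref{sub:b} and \ref{sub:c} then treat the three parts of Theorem~\ref{thm:main}.

\subsection{Notation}

We assume $N\ge\max(k,\rho^2)$ and abbreviate $\gamma:=\gamma_N=4a/N$ and $n:=\gamma^{-2}$. Then
\begin{equation}\label{weight}
e^{-NQ_N(\zeta)}=|\zeta|^{4n-2N}e^{-2n|\zeta|^2}.
\end{equation}
For $0\le m\le 2N$ we set
\[
u_m:=\frac{\gamma(m-N)}{4},\qquad s_m:=n+\frac{m-N}{2}=n(1+2\gamma u_m).
\]
The points $u_m$ divide $[-a,a]$ into $2N$ intervals of length $\gamma/4$. Vectors in $\C^{2N}$ are indexed by $0,\dots,2N-1$, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the usual norms. All $O$-terms are meant for large $N$. Their constants depend only on $\rho$, $k$ and $\cK$, and in Subsection~\ref{sub:b} also on $t$. In particular, they do not depend on $\theta$ or $m$.

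\section{Skew-orthogonal polynomials and summation by parts}\label{sec:algebra}

\noindent\textbf{Skew-orthogonal polynomials.} For polynomials $f$ and $g$, let
\[
\langle f,g\rangle_s:=\int_\C\big(f(\zeta)g(\bar\zeta)-g(\zeta)f(\bar\zeta)\big)(\zeta-\bar\zeta)\,e^{-NQ_N(\zeta)}\,dA(\zeta).
\]
We use the following theorem of Kanzieper \cite{Ka02}; see also \cite[Section 2]{AEP22}. Suppose that $q_0,\dots,q_{2N-1}$ are real polynomials with $\deg q_m=m$ such that
\begin{equation}\label{skew}
\langle q_{2m},q_{2l}\rangle_s=\langle q_{2m+1},q_{2l+1}\rangle_s=0,\qquad\langle q_{2m},q_{2l+1}\rangle_s=\tau_m\delta_{ml},\qquad\tau_m>0 .
\end{equation}
Then
\begin{equation}\label{Kanzieper}
\bfR_{N,k}(\zeta_1,\dots,\zeta_k)=\Pf\begin{bmatrix}\varkappa_N(\zeta_j,\zeta_l)&\varkappa_N(\zeta_j,\bar\zeta_l)\\ \varkappa_N(\bar\zeta_j,\zeta_l)&\varkappa_N(\bar\zeta_j,\bar\zeta_l)\end{bmatrix}_{j,l=1}^k\ \prod_{j=1}^k(\bar\zeta_j-\zeta_j)e^{-NQ_N(\zeta_j)},
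\end{equation}
where the pre-kernel is
\begin{equation}\label{prekernel}
\varkappa_N(\zeta,\eta):=\sum_{m=0}^{N-1}\frac{q_{2m+1}(\zeta)q_{2m}(\eta)-q_{2m}(\zeta)q_{2m+1}(\eta)}{\tau_m}.
\end{equation}
The $q_m$ are usually taken monic, but rescaling them does not affect \eqref{prekernel}.

Define two $2N\times2N$ matrices $D$ and $E$ by
\begin{gather}
(DX)_m:=X_{m+1}-X_{m-1},\qquad\text{where } X_{-1}=X_{2N}:=0,\notag\\
X^{\T}EY:=\sum_{0\le l\le m<N}\big(X_{2m+1}Y_{2l}-X_{2l}Y_{2m+1}\big).\label{E}
\end{gather}
Thus $E^{\T}=-E$, and every entry of $E$ is $0$ or $\pm1$. Moreover $ED=I$, because the following sums telescope:
\[
(EDX)_{2m+1}=\sum_{l=0}^m(X_{2l+1}-X_{2l-1})=X_{2m+1},\qquad (EDX)_{2l}=-\sum_{m=l}^{N-1}(X_{2m+2}-X_{2m})=X_{2l}.
\]

\begin{lem}\label{lem:kernel}
Let $\psi=(\psi_0,\dots,\psi_{2N-1})^{\T}$, where
\[
\psi_m(\zeta):=c_m\zeta^m,\qquad c_m:=\frac{2\pi^{1/4}}{\gamma}\,\frac{n^{s_m}}{\Gamma(s_m+1)} .
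\]
Then \eqref{Kanzieper} holds with $\varkappa_N(\zeta,\eta)=\frac{1}{4\gamma}\,\psi(\zeta)^{\T}E\,\psi(\eta)$.
\end{lem}

\begin{proof}
The weight \eqref{weight} is radial, so $\langle\zeta^m,\zeta^l\rangle_s=0$ unless $|m-l|=1$. By the duplication formula $\Gamma(2s+2)=2^{2s+1}\pi^{-1/2}\Gamma(s+1)\Gamma(s+\frac32)$,
\[
\langle\zeta^m,\zeta^{m+1}\rangle_s=2\int_\C|\zeta|^{2m+2}e^{-NQ_N(\zeta)}\,dA(\zeta)=\frac{2\,\Gamma(2s_m+2)}{(2n)^{2s_m+2}}=\frac{\Gamma(s_m+1)\Gamma(s_m+\frac32)}{\sqrt\pi\,n^{2s_m+2}} .
\]
Since $s_{m+1}=s_m+\frac12$, this gives $\langle\psi_m,\psi_{m+1}\rangle_s=4\gamma^{-2}n^{-3/2}=4\gamma$. Hence $\langle\psi_m,\psi_l\rangle_s=4\gamma D_{ml}$. By telescoping, the polynomials
\[
q_{2m}:=\psi_0+\psi_2+\dots+\psi_{2m},\qquad q_{2m+1}:=\psi_{2m+1}
\]
satisfy \eqref{skew} with $\tau_m=4\gamma$. Now compare \eqref{prekernel} with \eqref{E}.
\end{proof}

\noindent\textbf{Summation by parts.} If $DY=\mu Y$, then $\mu X^{\T}EY=X^{\T}Y$. The next inequality says that this relation is stable when both $X$ and $Y$ are approximate eigenvectors.

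\begin{prop}\label{prop:parts}
Let $X,Y\in\C^{2N}$ and $\lambda,\mu\in\C$ with $\lambda\ne0$. Put $r:=DX-\lambda X$ and $r':=DY-\mu Y$. Then
\[
\big|\mu X^{\T}EY-X^{\T}Y\big|\le\frac{(\|X\|_\infty+\|r\|_1)\,\|r'\|_1}{|\lambda|}.
\]
\end{prop}

\begin{proof}
Since $ED=I$, we have $\lambda EX=X-Er$ and $\mu EY=Y-Er'$. As $E^{\T}=-E$, it follows that
\[
\mu X^{\T}EY-X^{\T}Y=-X^{\T}Er'=(EX)^{\T}r'=\lambda^{-1}(X-Er)^{\T}r' .
\]
The entries of $E$ have modulus at most $1$, so $\|Er\|_\infty\le\|r\|_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All three parts rely on the next lemma, in which $p=e^{i\theta}$ is arbitrary. Let
\[
B(X,Y):=\frac{\gamma^2}{4}X^{\T}EY,\qquad g_z(u):=\pi^{1/4}e^{z^2-|z|^2}f_z'(u)=\Big(\frac4\pi\Big)^{1/4}e^{z^2-|z|^2-2(z-u)^2}.
\]
For real $u$ we have $\overline{g_z(u)}=g_{\bar z}(u)$. Both $g_z$ and $g_z'$ are bounded on $[-a,a]$, uniformly for $z\in\cK$.

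\begin{lem}\label{lem:profile}
For large $N$ there are vectors $F^z\in\C^{2N}$, $z\in\cK$, such that
\begin{equation}\label{profile}
F^z_m=p^m\big(g_z(u_m)+O(\gamma)\big),\qquad 0\le m<2N,
\end{equation}
and, with $\zeta_j:=p(1+\gamma z_j)$,
\begin{equation}\label{Pfaffian}
R^{(p)}_{N,k}(\bz)=\Pf\begin{bmatrix}B(F^{z_j},F^{z_l})&B(F^{z_j},\overline{F^{z_l}})\\[2pt] B(\overline{F^{z_j}},F^{z_l})&B(\overline{F^{z_j}},\overline{F^{z_l}})\end{bmatrix}_{j,l=1}^k\ \prod_{j=1}^k\frac{\bar\zeta_j-\zeta_j}{\gamma}.
\end{equation}
\end{lem}

\begin{proof}
For $z=x+iy\in\cK$ and $\zeta=p(1+\gamma z)$, define
\[
F^z:=\chi(z)\,e^{-NQ_N(\zeta)/2}\,\psi(\zeta),\qquad\chi(z):=e^{-2ixy}\,\frac{|1+\gamma z|^N}{(1+\gamma z)^N}.
\]
Without the factor $\chi$, formula \eqref{Pfaffian} follows from \eqref{rescale}, \eqref{Kanzieper} and Lemma~\ref{lem:kernel}, since $\psi(\bar\zeta)=\overline{\psi(\zeta)}$. Inserting $\chi$ multiplies the Pfaffian by $\prod_j|\chi(z_j)|^2=1$.

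By \eqref{weight},
\[
F_m^z=p^m\,e^{-2ixy}\cdot c_m\cdot(1+\gamma z)^{m-N}\cdot e^{n(\log|\zeta|^2-|\zeta|^2)} .
\]
We expand the last three factors. Stirling's formula $\log\Gamma(s+1)=s\log s-s+\frac12\log(2\pi s)+O(1/s)$, applied at $s=n(1+\delta)$ with $\delta=2\gamma u_m$, gives
\[
c_m=\Big(\frac4\pi\Big)^{1/4}e^{n(1+\delta)(1-\log(1+\delta))+O(\gamma)}=\Big(\frac4\pi\Big)^{1/4}e^{n-2u_m^2+O(\gamma)} .
\]
Since $m-N=4u_m/\gamma$ and $|\zeta|^2=1+2\gamma x+O(\gamma^2)$, Taylor's formula gives
\[
(1+\gamma z)^{m-N}=e^{4u_mz+O(\gamma)},\qquad e^{n(\log|\zeta|^2-|\zeta|^2)}=e^{-n-2x^2+O(\gamma)} .
\]
None of these three factors depends on $p$. Multiplying them and using
\[
-2ixy-2x^2+4uz-2u^2=z^2-|z|^2-2(z-u)^2,
\]
we obtain \eqref{profile}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (a)}\label{sub:a}

Put $\lambda:=p-\bar p=2i\sin\theta$ and $\varepsilon:=\gamma/|\sin\theta|$, so that $\gamma\le\varepsilon\le1$. By \eqref{profile} and the boundedness of $g_z'$, for $1\le m\le2N-2$ we have
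\[
(DF^z)_m=(p^{m+1}-p^{m-1})\,g_z(u_m)+O(\gamma)=\lambda F^z_m+O(\gamma).
\]
The two remaining entries of $DF^z-\lambda F^z$ are $O(1)$. Since $N\gamma=4a$, it follows that
\[
\|F^z\|_\infty=O(1),\qquad\|DF^z-\lambda F^z\|_1=\big\|D\overline{F^z}+\lambda\overline{F^z}\big\|_1=O(1).
\]
Let $z,w\in\cK$. We apply Proposition~\ref{prop:parts} with $X=F^z$, first with $(Y,\mu)=(F^w,\lambda)$ and then with $(Y,\mu)=(\overline{F^w},-\lambda)$. After multiplication by $\gamma/4$, this gives
\begin{align}
\frac{\lambda}{\gamma}B(F^z,F^w)&=\frac\gamma4\sum_{m=0}^{2N-1}F^z_mF^w_m+O(\varepsilon),\label{same}\\
-\frac{\lambda}{\gamma}B(F^z,\overline{F^w})&=\frac\gamma4\sum_{m=0}^{2N-1}F^z_m\overline{F^w_m}+O(\varepsilon).\label{opposite}
\end{align}

The left side of \eqref{same} is antisymmetric in $(z,w)$, whereas the sum on the right is symmetric. Exchanging $z$ and $w$ and subtracting, we get
\begin{equation}\label{diagonal}
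\frac{\lambda}{\gamma}B(F^z,F^w)=O(\varepsilon).
\end{equation}

In \eqref{opposite} the phases $p^m$ cancel, leaving a Riemann sum of mesh $\gamma/4$ for the function
\[
g_z(u)g_{\bar w}(u)=\frac{2}{\sqrt\pi}\,e^{2z\bar w-|z|^2-|w|^2-(z+\bar w-2u)^2}=\frac12e^{2z\bar w-|z|^2-|w|^2}\,\frac{d}{du}\erfc(z+\bar w-2u).
\]
By \eqref{KC}, therefore,
\begin{equation}\label{offdiagonal}
-\frac{\lambda}{\gamma}B(F^z,\overline{F^w})=\int_{-a}^ag_z(u)g_{\bar w}(u)\,du+O(\varepsilon)=e^{-|z|^2-|w|^2}K^{\C}(z,w)+O(\varepsilon).
\end{equation}

Finally, $(\bar\zeta_j-\zeta_j)/\gamma=-(\lambda/\gamma)(1+O(\varepsilon))$. We absorb the factor $(-\lambda/\gamma)^k$ into the Pfaffian \eqref{Pfaffian} by multiplying each entry by $-\lambda/\gamma$. The first row of each $2\times2$ block is then given by \eqref{diagonal} and \eqref{offdiagonal}. The second row follows from the antisymmetry of $B$ and from $B(\bar X,\bar Y)=\overline{B(X,Y)}$. With $M_{jl}:=e^{-|z_j|^2-|z_l|^2}K^{\C}(z_j,z_l)$, we arrive at
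\[
R^{(p)}_{N,k}(\bz)=\Pf\begin{bmatrix}0&M_{jl}\\-M_{lj}&0\end{bmatrix}_{j,l=1}^k+O(\varepsilon).
\]
Only the pairings $\{2j-1,2\sigma(j)\}_{j=1}^k$ with $\sigma\in S_k$ contribute to this Pfaffian, and each contributes $\sgn(\sigma)\prod_jM_{j\sigma(j)}$. The Pfaffian is thus $\det M=R_k^{\C}(\bz)$. \qed

\subsection{Proof of Theorem~\ref{thm:main} (b)}\label{sub:b}

It is enough to treat $p=1$. Indeed, \eqref{Gibbs} is invariant under $\boldsymbol{\zeta}\mapsto-\boldsymbol{\zeta}$, so $R_{N,k}^{(-p)}=R_{N,k}^{(p)}$. Furthermore, $e^{i\gamma t}(1+\gamma z)=1+\gamma z'$ with $z'=z+it+O(\gamma)$. As $R_k^{\R}$ is smooth, the general case follows from the case $p=1$ on a larger compact set.

So let $p=1$, and enlarge $\cK$ so that it is closed under conjugation. The sum \eqref{E} has $O(\gamma^{-2})$ terms, so \eqref{profile} gives
\[
B(F^z,F^w)=\frac{\gamma^2}{4}\sum_{0\le l\le m<N}\big(g_z(u_{2m+1})g_w(u_{2l})-g_w(u_{2m+1})g_z(u_{2l})\big)+O(\gamma).
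\]
The point $(u_{2m+1},u_{2l})$ lies in the square $[u_{2m},u_{2m+2}]\times[u_{2l},u_{2l+2}]$, which has area $\gamma^2/4$. The squares with $l\le m$ cover the triangle $-a\le v\le u\le a$, with an excess of area $O(\gamma)$. Hence
\[
B(F^z,F^w)=\sqrt\pi\,e^{z^2+w^2-|z|^2-|w|^2}\int_{-a}^a\int_{-a}^u\big(f_z'(u)f_w'(v)-f_w'(u)f_z'(v)\big)\,dv\,du+O(\gamma).
\]
The inner integral equals $W(f_w,f_z)(u)-f_z'(u)f_w(-a)+f_w'(u)f_z(-a)$. Integrating in $u$ produces the bracket in \eqref{kappaR}, so
\[
B(F^z,F^w)=e^{-|z|^2-|w|^2}\kappa^{\R}(z,w)+O(\gamma).
\]
The entries of $\overline{F^z}$ are $g_{\bar z}(u_m)+O(\gamma)$. The same computation therefore applies to the other three entries of each block in \eqref{Pfaffian}, with $z$, $w$ or both conjugated. Since $(\bar\zeta_j-\zeta_j)/\gamma=\bar z_j-z_j$, we conclude that $R_{N,k}^{(1)}(\bz)=R_k^{\R}(\bz)+O(\gamma)$. \qed

\subsection{Proof of Theorem~\ref{thm:main} (c)}\label{sub:c}

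Fix $t$ with $|t|\ge2$ and take $p=e^{i\gamma_Nt}$. As $N\to\infty$, we have $\gamma_N/|\sin(\gamma_Nt)|\to1/|t|<1$. Part (a) thus applies for large $N$, with a constant $C$ that does not depend on $t$. Together with part (b), it gives, for every $\bz\in\cK^k$,
\[
\big|R_k^{\R}(\bz+it)-R_k^{\C}(\bz)\big|=\lim_{N\to\infty}\big|R^{(p)}_{N,k}(\bz)-R_k^{\C}(\bz)\big|\le\frac{C}{|t|}.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
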